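\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}

\newcommand{\II}{\mathbb I}
\newcommand{\K}{\Bbbk}
\newcommand{\Sym}{\mathfrak S}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Tor}{\mathrm{Tor}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\OO}{\mathcal O}
\newcommand{\qdet}{\mathrm{det}_q\,}
\newcommand{\co}[2]{\langle #1,#2\rangle}

\theoremstyle{plain}
\newtheorem{mytheo}{Theorem}
\newtheorem{myprop}[mytheo]{Proposition}
\newtheorem{mycoro}[mytheo]{Corollary}
\newtheorem{mylemm}[mytheo]{Lemma}

\theoremstyle{definition}
\newtheorem{mydefi}{Definition}

\theoremstyle{remark}
\newtheorem*{myrema}{Remark}
\newtheorem*{myexam}{Example}

\title{Left quantum groups with half the relations of $\mathrm{SL}_q(n)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For all $n\geq 2$ and all $q$, half of the quadratic relations of $\SL_q(n)$, together with $\qdet X=1$, define a bialgebra with a left antipode and no right antipode. This result and a theorem of Lauve and Taft are special cases of one criterion, which also applies to Koszul Frobenius algebras and to preregular multilinear forms. For quotients of a quantum exterior algebra, the Koszul and Frobenius conditions are both necessary. We also construct left quantum groups whose Hopf envelopes are exactly $\SL_q(n)$, for all $q$, and $\OO_q(G)$, for all semisimple $G$ and complex $q$ not a root of unity.
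\end{abstract}

\maketitle

\section*{Notation}

We work over a field $\K$ and fix a nonzero $q\in\K$. Both are arbitrary except in Theorem \ref{thm:G}. The symbol $\II$ stands for an identity map or matrix. Put $[n]=\{1,\ldots,n\}$, and let $\ell(\pi)$ be the number of inversions of a permutation $\pi$. For $K,K'\subseteq[n]$, write $K^c$ for the complement of $K$, $\sigma(K)$ for the sum of its elements, and $\ell(K,K')$ for the number of pairs $(k,k')\in K\times K'$ with $k>k'$.

Comodules are right comodules. A comodule $M$ with finite basis $(v_i)$ has a \emph{matrix} $X^M$, given by $\rho(v_j)=\sum_i v_i\otimes X^M_{ij}$. Its \emph{coefficients} are the elements $\co{\xi}{v}=\xi X^Mv$, where $\xi\in M^*$ is read as a row and $v\in M$ as a column. A linear map $f:M'\to M$ is a comodule map exactly when $fX^{M'}=X^Mf$.

A comodule map to $\K$ is called \emph{invariant}. A pairing $P\otimes M\to\K$ with scalar matrix $E$ is invariant exactly when
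\begin{equation}\label{eq:pairing}
(X^P)^t\,E\,X^M=E .
\end{equation}
The pairing \emph{separates} $M$ if the columns of $E$ are linearly independent. In that case \eqref{eq:pairing} shows that $X^M$ has a left inverse.

\section{Introduction}\label{sec:intro}

For a bialgebra $B$ with comultiplication $\Delta$ and counit $\varepsilon$, the space $\Hom(B,B)$ is an algebra under convolution. A \emph{left antipode} is a left inverse $S$ of $\II$ in this algebra. Thus, writing $\Delta b=\sum_i b_i\otimes b_i'$, one asks that
\[
\sum_i S(b_i)\,b_i'=\varepsilon(b)1\qquad(b\in B).
\]
A bialgebra admitting such a map is a \emph{left Hopf algebra}. Right antipodes are defined symmetrically, and a Hopf algebra is a bialgebra with both. Applying a left (or right) antipode to the entries of $X^M$ gives a left (or right) inverse of that matrix.

Green, Nichols and Taft \cite{GNT} showed by a free construction that a left Hopf algebra need not be a Hopf algebra. Their left antipode reverses products. Nichols and Taft \cite{NT} then found examples in which no left antipode does so. They defined $S$ on a basis supplied by the Diamond Lemma \cite{Ber}. The recent paper \cite{BFS} reviews the subject and extends the free construction to monoidal categories.

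Rodr\'{\i}guez-Romo and Taft \cite{RT1,RT2} looked for one-sided Hopf algebras close to $\SL_q(2)$. The quadratic relations of $\SL_q(n)$ fall into two halves. For $i<j$ and $k<l$, with an unpaired index arbitrary, these are
\begin{gather}
\tag{$\dagger$}
\begin{aligned}
X_{jk}X_{ik}&=qX_{ik}X_{jk},\\
X_{jl}X_{ik}-qX_{il}X_{jk}&=X_{ik}X_{jl}-q^{-1}X_{jk}X_{il},
\end{aligned}\\
\tag{$\ddagger$}
X_{il}X_{ik}=qX_{ik}X_{il},\qquad X_{il}X_{jk}=X_{jk}X_{il}.
\end{gather}
Matrices satisfying ($\dagger$) are called \emph{right quantum} or \emph{$q$-Manin} matrices. They are the setting of the quantum MacMahon master theorem \cite{GLZ}. It is proved in \cite{RT2} that for $n=2$ the relations ($\dagger$) and $\qdet X=1$ define a left Hopf algebra with no right antipode.

Lauve and Taft \cite{LT} note that one would expect half of the relations to serve for $n>2$ as well, and report that this route appeared to fail. Their main theorem concerns instead a larger bialgebra $\tilde{\SL}_q(n)$, defined by relations of degree $n$. It is a left and not a right Hopf algebra, but for $n>2$ it satisfies no quadratic relation.

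The bialgebra defined by ($\dagger$) is an instance of Manin's universal bialgebra coacting on a graded algebra \cite{Man}. Its Laplace expansions and its one-sided Cramer's rule are in \cite{CFRS}. Kriegk and Van den Bergh \cite{KV} describe the comodules of Manin's bialgebras by means of distributive lattices, and Raedschelders and Van den Bergh \cite{RV} treat their Hopf envelopes. For a multilinear form $w$, Bichon and Dubois-Violette \cite{BD} study the universal bialgebra $\mathcal B(w)$ preserving $w$, and give a left inverse for its generating matrix when $w$ is nondegenerate in the last argument. A left antipode requires more, since it supplies a left inverse for the matrix of every finite-dimensional comodule.

We prove here that half of the relations do suffice, for every $n$, $q$ and $\K$. In fact there is a chain of proper surjections
\begin{equation}\label{eq:chain}
\tilde{\SL}_q(n)=\SL^{(n)}_q(n)\to\SL^{(n-1)}_q(n)\to\cdots\to\SL^{(2)}_q(n)\to\SL_q(n),
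\end{equation}
where $\SL_q^{(2)}(n)$ is defined by ($\dagger$) and $\qdet X=1$, and every term but the last is a left and not a right Hopf algebra (Corollary \ref{cor:SL}). This follows from Theorem \ref{thm:main}, which decides the existence of a left antipode for a class of bialgebras $\SL(A)$ attached to graded algebras $A$. The theorem also settles the question for $\mathcal B(w)$ whenever $w$ does not factor (Corollary \ref{cor:forms}).

One might hope that $\SL(A)$ is a left Hopf algebra for every Frobenius algebra $A$. This is true for Koszul $A$ and false in general: among quotients of a quantum exterior algebra, a left antipode exists if and only if $A$ is both Koszul and Frobenius (Theorem \ref{thm:Koszul}). Finally, Section \ref{sec:envelopes} gives left quantum groups which differ from $\SL_q(n)$, or from the quantized coordinate algebra of any semisimple group, only by the relation $XS(X)=\II$.

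Two ideas are borrowed. Defining $S$ on a basis adapted to $\Delta$ is the method of \cite{NT,RT2,LT}. Studying the dual of a universal bialgebra by extending natural endomorphisms one word at a time is the method of \cite[\S6]{RV}.

\section{The Case of $\SL_q(n)$}\label{sec:SL}

Let $\Lambda=\Lambda_q(n)$ be generated by $z_1,\ldots,z_n$, subject to $z_i^2=0$ and $z_jz_i=-q^{-1}z_iz_j$ for $i<j$. Its component $\Lambda^s$ of degree $s$ has as basis the increasing products $z_K$ with $|K|=s$. The relations ($\dagger$) say precisely that $\rho(z_k)=\sum_i z_i\otimes X_{ik}$ makes $\Lambda$ a comodule algebra. The matrix of $\Lambda^s$ then consists of the \emph{quantum minors}
\[
D^K_I=\sum_{\pi\in\Sym_s}(-q)^{-\ell(\pi)}X_{k_{\pi(1)}i_1}\cdots X_{k_{\pi(s)}i_s},
\]
where $K=\{k_1<\cdots<k_s\}$ and $I=\{i_1<\cdots<i_s\}$. In particular $D^{[n]}_{[n]}=\qdet X$.

The argument of \cite{LT} needs the left tensor factors in the coproduct of an irreducible word to be irreducible. This fails for ($\dagger$): if $X_{22}X_{11}$ is reducible and $X_{21}X_{12}$ is not, the former is still a left factor in the coproduct of the latter. The remedy is to take as generators all the minors $D^K_I$ with $0<|K|<n$. For $|M|=|I|+|I'|$, the coefficient of $z_M$ in $\rho(z_Iz_{I'})$ gives the Laplace expansion
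\begin{equation}\label{eq:Laplace}
\sum_{\substack{K\sqcup K'=M\\ |K|=|I|}}(-q)^{-\ell(K,K')}D^K_ID^{K'}_{I'}=
\begin{cases}(-q)^{-\ell(I,I')}D^M_{I\cup I'}&\text{if }I\cap I'=\emptyset,\\ 0&\text{otherwise.}\end{cases}
\end{equation}

Order subsets of $[n]$ by the value of $\sum_{k\in K}2^k$. Order the minors first by $K$ and then by $I$, and order words in the minors first by length and then lexicographically. With $D^{[n]}_{[n]}=1$, equation \eqref{eq:Laplace} becomes a reduction formula for
\begin{equation}\label{eq:bad}
D^K_ID^{K'}_{I'}\qquad(\min K>\max K').
\end{equation}
Call a word in the minors \emph{irreducible} if no two consecutive letters have this form. The condition involves only the row sets, so it passes to the left factors of a coproduct.

Since $\ell(J^c,J)+\sigma(J)$ depends only on $|J|$, the case $M=[n]$ of \eqref{eq:Laplace} gives $\sum_J S(D^K_J)D^J_I=\delta_{KI}$, where
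\begin{equation}\label{eq:Sminor}
S(D^K_J)=(-q)^{\sigma(J)-\sigma(K)}D^{J^c}_{K^c}.
\end{equation}
What remains is the linear independence of the irreducible words. The words \eqref{eq:bad} overlap one another, so this is not automatic. We will deduce it from the Koszul property of $\Lambda$.

\section{The General Case}\label{sec:general}

Let $A=T(V)/R$ be a graded algebra, where $V=A_1$ is finite-dimensional and $R=\bigoplus_mR_m$. We say that $A$ \emph{has top degree $d$} if $d\geq2$, $\dim A_d=1$ and $A_{d+1}=0$. We then fix an identification $A_d=\K$.

\begin{mydefi}
Let $A$ have top degree $d$, and let $\K\langle X\rangle$ be the free matrix bialgebra coacting on $V$. Manin's bialgebra $\mathrm M(A)$ is its quotient by the relations saying that every $R_m$ is a subcomodule of $V^{\otimes m}$. The matrix of $A_d$ is a grouplike element $D$, and we put $\SL(A)=\mathrm M(A)/(D-1)$.
\end{mydefi}

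For an interval $J\subseteq[m]$, let $R_J\subseteq V^{\otimes m}$ be the subspace $V^{\otimes a}\otimes R_{|J|}\otimes V^{\otimes b}$ whose middle factor occupies the positions in $J$.

\begin{mydefi}
An algebra $A$ of top degree $d$ is \emph{admissible} if, for some $N$ with $2\leq N\leq d$:
\begin{itemize}
\item[(A1)] $R_m=0$ for $m<N$;
\item[(A2)] $R_J+R_{J'}=R_{J\cup J'}$ whenever $J\cap J'\neq\emptyset$ and $|J|,|J'|\geq N$;
\item[(A3)] for each $m$, the subspaces $R_J\subseteq V^{\otimes m}$ generate a distributive lattice.
\end{itemize}
\end{mydefi}

Conditions (A2) and (A3) are Berger's ``extra condition'' and distributivity \cite{Be1}, for the homogeneous dual of $A$. Condition (A3) is equivalent to the existence of an \emph{adapted basis} of $V^{\otimes m}$, that is, a basis of which some subset spans each $R_J$ \cite[Ch.~1, \S7]{PP}. Note that (A2) and $A_{d+1}=0$ force $\dim V\geq2$.

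\begin{myexam}
(a) A quadratic algebra satisfies (A1) and (A2) with $N=2$. By Backelin's theorem \cite[Ch.~2, Theorem 4.1]{PP}, it satisfies (A3) if and only if it is Koszul. So every Koszul algebra of top degree $d$ is admissible. This includes $\Lambda_q(n)$, which is a PBW algebra.

(b) If $A$ is as in (a) and $2\leq N\leq d$, put $A^{(N)}=T(V)/(R_N)$. Its subspaces $R_J$ are those of $A$ for $|J|\geq N$ and are zero otherwise, so it is admissible. We define $\SL^{(N)}_q(n)=\SL(\Lambda_q(n)^{(N)})$. For $N=2$ this is the bialgebra of Section \ref{sec:SL}. For $N=n$ it is the bialgebra $\tilde{\SL}_q(n)$ of \cite{LT}.

(c) Let $w$ be a nonzero form on $V^{\otimes d}$, $d\geq2$, which \emph{does not factor}, meaning that it is not a product $w'\otimes w''$ of forms of positive degree. Put $A=T(V)/(\ker w)$ and $N=d$. An equality $w\otimes x=y\otimes w$, with nonzero forms $x,y$ of degree strictly between $0$ and $d$, would factor $w$ after fixing the arguments of $x$. Hence $R_J+R_{J'}=V^{\otimes m}$ for distinct overlapping intervals of length $d$. This gives $A_{d+1}=0$ and (A2). Gerasimov's theorem (\cite{Ger}; see \cite[Theorem 2.4]{Be2}) states that for any $w$ and $m$ the subspaces $V^{*\otimes a}\otimes w\otimes V^{*\otimes b}$ of $V^{*\otimes m}$ generate a distributive lattice. Taking annihilators gives (A3). Here $\SL(A)=\mathcal B(w)$, the bialgebra with relations $\co{w}{v}=w(v)1$ for $v\in V^{\otimes d}$.
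\end{myexam}

The next definition plays the role of the presentation by minors.

\begin{mydefi}
A \emph{system} consists of an alphabet $\Sigma$, a nonzero finite-dimensional space $V_s$ for each $s\in\Sigma$, and a set of rules. For a word $\lambda=s_1\cdots s_r$ put $V_\lambda=V_{s_1}\otimes\cdots\otimes V_{s_r}$, with $V_\emptyset=\K$. A \emph{rule} is a linear map $f:V_\mu\to V_\nu$ where $\nu$ has fewer letters than $\mu$. We allow finitely many rules for each $\mu$. A \emph{move} $\alpha$ from $\lambda$ applies a rule to an occurrence of its word $\mu$ as consecutive letters of $\lambda$. It yields a word $\lambda_\alpha$ and a map $f_\alpha=\II\otimes f\otimes\II:V_\lambda\to V_{\lambda_\alpha}$.

The \emph{bialgebra of the system} is generated by the entries of matrices $X^s$, one for each comodule $V_s$, subject to the relations saying that all rules are comodule maps.
\end{mydefi}

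We write $X^\lambda$ for the matrix of $V_\lambda$. As a vector space, the bialgebra of the system is the quotient of $\bigoplus_\lambda V_\lambda^*\otimes V_\lambda$ by the relations
\begin{equation}\label{eq:moves}
\co{\eta f_\alpha}{v}=\co{\eta}{f_\alpha v},
\end{equation}
taken over all moves. A linear functional on it is therefore the same as a family of maps $\phi_\lambda\in\End(V_\lambda)$ commuting with all moves. Its value on $\co{\xi}{v}$ is $\xi(\phi_\lambda v)$.

\begin{mydefi}
A family of vectors $y_\alpha\in V_{\lambda_\alpha}$, indexed by the moves from $\lambda$, is \emph{compatible} if $g(y_\alpha)=h(y_\beta)$ whenever $g$ and $h$ are composites of moves (possibly empty) which end at the same word and satisfy $gf_\alpha=hf_\beta$. The system is \emph{exact} if, for every $\lambda$, each compatible family has the form $y_\alpha=f_\alpha(x)$ for some $x\in V_\lambda$.
\end{mydefi}

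Suppose $A$ has top degree $d$ and satisfies (A1) for a given $N$. The \emph{system of $A$} has alphabet
\[
\Sigma=\{1\}\cup\{s:N\leq s<d\},\qquad V_s=A_s .
\]
Its rules are the multiplication maps $A_{s_1}\otimes\cdots\otimes A_{s_r}\to A_s$ with $r\geq2$ and $N\leq s=s_1+\cdots+s_r\leq d$. The target word is the letter $s$ if $s<d$, and is empty if $s=d$. We write $1^m$ for the word consisting of $m$ copies of the letter $1$, and $X$ for $X^1$.

\section{Main Results}\label{sec:main}

\begin{myprop}\label{prop:exact}
Let $A$ have top degree $d$ and satisfy {\rm(A1)}.

\noindent\textit{1.} The bialgebra of the system of $A$ is $\SL(A)$.

\noindent\textit{2.} If {\rm(A2)} and {\rm(A3)} also hold, the system is exact.
\end{myprop}

\begin{proof}[Proof (1)]
Over the bialgebra $B$ of the system, the surjection $V^{\otimes s}\to A_s$ is a comodule map for $N\leq s\leq d$. So $B$ is generated by the entries of $X$, these $R_s$ are subcomodules, and $A_d$ is trivial. Every other $R_s$ is $0$ or $V^{\otimes s}$. Thus $\SL(A)$ maps onto $B$. Conversely, $A$ is an $\SL(A)$-comodule algebra with $A_d$ trivial, so the rules are comodule maps over $\SL(A)$. This gives the inverse map.
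\end{proof}

\begin{proof}[Proof (2)]
Fix $\lambda=s_1\cdots s_r$, put $m=\sum s_i$, and cut $[m]$ into consecutive blocks of sizes $s_1,\ldots,s_r$. Then $V_\lambda=V^{\otimes m}/R_\lambda$, where $R_\lambda$ is the sum of the $R_J$ over the blocks. The moves from $\lambda$ correspond to the intervals $J$ with $N\leq|J|\leq d$ which are unions of two or more blocks. The move $J$ is the projection onto $V^{\otimes m}/P_J$, where $P_J=R_\lambda+R_J$. Let $(y_J)$ be a compatible family.

\smallskip
\noindent\emph{Claim:} $y_J$ and $y_{J'}$ have the same image in $Q=V^{\otimes m}/(P_J+P_{J'})$.

\noindent If $J$ and $J'$ are disjoint, then $Q=V_\nu$, where $\nu$ results from making both moves, and the two projections onto $Q$ are moves. If they meet, then $P_J+P_{J'}=R_\lambda+R_{J\cup J'}$ by (A2). When $|J\cup J'|>d$ we get $Q=0$. Otherwise $Q$ is the target of the move $J\cup J'$. The projection $V^{\otimes m}/P_J\to Q$ is then the identity if $J'\subseteq J$. If not, it is a move, because $|J|<d$ and so $J$ has become a letter. The same holds for $J'$. In all cases compatibility gives the claim.

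\smallskip
Choose an adapted basis of $V^{\otimes m}$. For a basis vector $b$, the $b$-coordinate of $y_J$ is defined when $b\notin P_J$, and by the claim it does not depend on $J$. Give $x\in V^{\otimes m}$ these coordinates, using $0$ where none is defined. Then $x$ projects to every $y_J$.
\end{proof}

The equations $g(y_\alpha)=h(y_\beta)$ used in this proof all come from instances of the associative law. We will need this in Theorem \ref{thm:Koszul}.

Let $B$ be the bialgebra of a system. The following condition replaces the property of irreducible words used in \cite{LT}.
\begin{equation}\tag{$\star$}
\begin{minipage}[c]{.85\textwidth}
\emph{There are subspaces $C_\lambda\subseteq V_\lambda^*$, with $C_\emptyset=\K$, such that $\xi\otimes v\mapsto\co{\xi}{v}$ is a bijection from $\bigoplus_\lambda C_\lambda\otimes V_\lambda$ onto $B$.}
\end{minipage}
\end{equation}
Let $L_\lambda\subseteq V_\lambda$ be the common kernel of the moves from $\lambda$. Its annihilator $L_\lambda^\perp$ is spanned by the forms $\eta f_\alpha$.

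\begin{myprop}\label{prop:basis}
The bialgebra of an exact system has property {\rm($\star$)}, with $C_\lambda$ any complement of $L_\lambda^\perp$ in $V_\lambda^*$.
\end{myprop}

\begin{proof}
It suffices to show that the transpose of the map in ($\star$) is bijective. So let bilinear forms $b_\lambda$ on $C_\lambda\times V_\lambda$ be given. We must find a unique family $(\phi_\lambda)$ commuting with the moves such that $\xi(\phi_\lambda v)=b_\lambda(\xi,v)$ for $\xi\in C_\lambda$.

Suppose this has been done for all words shorter than $\lambda$. For $v\in V_\lambda$ put $y_\alpha=\phi_{\lambda_\alpha}f_\alpha(v)$. If $gf_\alpha=hf_\beta$, both ending at $\nu$, then
\[
g(y_\alpha)=\phi_\nu gf_\alpha(v)=\phi_\nu hf_\beta(v)=h(y_\beta).
\]
Thus $(y_\alpha)$ is compatible. By exactness, the solutions of the equations $f_\alpha(x)=y_\alpha$ form a coset of $L_\lambda$. Restriction $C_\lambda\to L_\lambda^*$ is bijective, so exactly one solution has $\xi(x)=b_\lambda(\xi,v)$ for all $\xi\in C_\lambda$. This solution is the only possible value of $\phi_\lambda(v)$, and by uniqueness it is linear in $v$.
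\end{proof}

\begin{mydefi}\label{def:S}
Suppose ($\star$) holds and every $X^s$ has a left inverse $Y^s$. For $\lambda=s_1\cdots s_r$, let $Y^\lambda$ be the matrix with entries
\[
Y^\lambda_{(i_1,\ldots,i_r),(j_1,\ldots,j_r)}=Y^{s_r}_{i_rj_r}\cdots Y^{s_1}_{i_1j_1}.
\]
Define $S:B\to B$ by $S\co{\xi}{v}=\xi Y^\lambda v$ for $\xi\in C_\lambda$ and $v\in V_\lambda$.
\end{mydefi}

\begin{myprop}\label{prop:antipode}
Let $B$ have property {\rm($\star$)}.

\noindent\textit{1.} If every $X^s$ has a left inverse, the map $S$ of Definition \ref{def:S} is a left antipode.

\noindent\textit{2.} Let $1$ be a letter, $V=V_1$ and $X=X^1$. Suppose that a word $\mu$ satisfies
\[
C_1=V^*,\qquad C_\mu=V_\mu^*,\qquad C_{1\mu}\neq0,\qquad \dim V_\mu\geq\dim V,
\]
and that there are nonzero invariant pairings on $V_\mu\otimes V$ and on $V\otimes V_\mu$. Then $X$ has no right inverse, $B$ has no right antipode, and no left antipode of $B$ is an algebra antimorphism.
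\end{myprop}

\begin{proof}[Proof (1)]
The entries of $X^\lambda$ are the products $X^{s_1}_{j_1k_1}\cdots X^{s_r}_{j_rk_r}$. Summing over $j_1,j_2,\ldots$ in turn gives $Y^\lambda X^\lambda=\II$. Let $\xi\in C_\lambda$ and let $(v_j)$ be a basis of $V_\lambda$. Then $\Delta\co{\xi}{v}=\sum_j\co{\xi}{v_j}\otimes\co{v_j^*}{v}$, and the formula defining $S$ applies to each left factor. Hence
\[
(S\ast\II)\co{\xi}{v}=\xi Y^\lambda X^\lambda v=\xi(v)1=\varepsilon(\co{\xi}{v})1.\qedhere
\]
\end{proof}

\begin{proof}[Proof (2)]
Let $Z$ be $X$ or $X^\mu$. By ($\star$) its entries are linearly independent.

\smallskip
\noindent\emph{Claim:} If $F\neq0$ is a scalar matrix and $FZ=Z'F$ for some matrix $Z'$ over $B$, then the columns of $F$ are independent.

\noindent Indeed, if $Fu=0$ for a scalar column $u$, then $\sum_{i,j}F_{ai}u_jZ_{ij}=0$ for all $a$, and so $u=0$.

\smallskip
Let $E$ and $E'$ be the matrices of the two pairings, so that
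\[
(X^\mu)^tEX=E,\qquad X^tE'X^\mu=E'.
\]
Suppose $XY=\II$. Then $(X^\mu)^tE=EY$, that is, $E^tX^\mu=Y^tE^t$. By the claim and the inequality $\dim V_\mu\geq\dim V$, the matrix $E$ is invertible. Thus $Y=E^{-1}(X^\mu)^tE$ and $XE^{-1}(X^\mu)^t=E^{-1}$. This says that the nonzero vector $c\in V\otimes V_\mu$ with coordinates $E^{-1}$ satisfies $\rho(c)=c\otimes1$. For $0\neq\xi\in C_{1\mu}$ we get $\co{\xi}{c}=\xi(c)1$, contrary to ($\star$). So $X$ has no right inverse, and there is no right antipode.

Suppose now that a left antipode $S'$ is an algebra antimorphism. Applying it to $X^tE'X^\mu=E'$ gives
\[
S'(X^\mu)^t\,(E')^t\,S'(X)=(E')^t .
\]
Multiply on the right by $X$ to get $S'(X^\mu)^t(E')^t=(E')^tX$. By the claim, $(E')^t$ has a left inverse. The displayed equation then gives a left inverse of $S'(X)$. Since $X$ is a right inverse of $S'(X)$, it follows that $XS'(X)=\II$, which is impossible.
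\end{proof}

\begin{mytheo}\label{thm:main}
Let $A$ be admissible. Then $\SL(A)$ is a left Hopf algebra if and only if the multiplication $A_{d-s}\otimes A_s\to A_d$ separates $A_s$ for $s=1$ and for $N\leq s<d$. In that case $\SL(A)$ is not a right Hopf algebra, and none of its left antipodes is an algebra antimorphism.
\end{mytheo}

\begin{proof}
Property ($\star$) holds by Propositions \ref{prop:exact} and \ref{prop:basis}. Assume the separation condition. By \eqref{eq:pairing} every $X^s$ has a left inverse, so Proposition \ref{prop:antipode}(1) gives a left antipode.

Let $\mu$ be the letter $d-1$ if $d>N$, and the word $1^{d-1}$ if $d=N$. In both cases $V_\mu=A_{d-1}$, and separation for $s=1$ gives $\dim V_\mu\geq\dim V$. There are no moves from $1$ or from $\mu$. There is just one from $1\mu$, and its target is $\K$, so $L_{1\mu}\neq0$. Multiplication provides the two nonzero invariant pairings. Thus Proposition \ref{prop:antipode}(2) applies.

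Conversely, suppose $A_{d-s}a=0$ for some $s\in\Sigma$ and $0\neq a\in A_s$. Put $W_\emptyset=0$. For a word $\lambda=\lambda't$ with last letter $t$, put $W_\lambda=V_{\lambda'}\otimes(A_t\cap Aa)$. Since $A_d\cap Aa=0$, every move sends $W_\lambda$ into $W_{\lambda_\alpha}$. The coefficients $\co{\xi}{v}$ with $v\in W_\lambda$, for all $\lambda$ and $\xi$, span a left ideal $\mathcal Z$.

Write $\xi=\xi_0+\sum_\alpha\eta_\alpha f_\alpha$ with $\xi_0\in C_\lambda$. By \eqref{eq:moves} and induction on the length of $\lambda$, the ideal $\mathcal Z$ is the image of $\bigoplus_\lambda C_\lambda\otimes W_\lambda$. Hence $1\notin\mathcal Z$ by ($\star$). The entries of the column $X^sa$ lie in $\mathcal Z$. If $X^s$ had a left inverse, the entries of the nonzero scalar column $a$ would lie there too. So there is no left antipode.
\end{proof}

\begin{myrema}
The same criterion holds for the bialgebra $\GL(A)$ obtained from $\mathrm M(A)$ by adjoining a two-sided inverse of $D$. To see this, add letters $d$ and $\bar d$ with $V_d=V_{\bar d}=\K$. Let products of degree $d$ end at the letter $d$, and add the cancellations $d\bar d\to\emptyset$ and $\bar dd\to\emptyset$. For a word admitting no cancellation, exactness is proved as in Proposition \ref{prop:exact}. If $\alpha$ is a cancellation, then $f_\alpha$ is bijective and $x=f_\alpha^{-1}(y_\alpha)$ is the required lift. Indeed, any other move is either disjoint from $\alpha$ or has the same target and the same map. Under the separation condition, the equation $(X^{A_{d-s}})^tEX^s=DE$ shows that $X^s$ has a left inverse. So Proposition \ref{prop:antipode}(1) applies. The necessity of the condition and the absence of a right antipode follow by passing to the quotient $\SL(A)$, which preserves one-sided inverses of matrices.
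\end{myrema}

\begin{mycoro}\label{cor:SL}
For $2\leq N\leq n$, the bialgebra $\SL^{(N)}_q(n)$ is a left and not a right Hopf algebra, and none of its left antipodes is an algebra antimorphism. The surjections in \eqref{eq:chain} are proper. For $N=2$, the irreducible words in the minors form a basis, and a left antipode is given on this basis by \eqref{eq:Sminor} and
\[
S\bigl(D^{K_1}_{I_1}\cdots D^{K_r}_{I_r}\bigr)=S\bigl(D^{K_r}_{I_r}\bigr)\cdots S\bigl(D^{K_1}_{I_1}\bigr).
\]
\end{mycoro}

\begin{proof}
The pairings $\Lambda^{n-s}\otimes\Lambda^s\to\Lambda^n$ are perfect, so Theorem \ref{thm:main} applies. For $N<n$, the monomials of degree $N$ in the $X_{ij}$ are independent in $\SL_q^{(N+1)}(n)$ by Proposition \ref{prop:basis}, and are dependent in $\SL_q^{(N)}(n)$. The last surjection is proper because $\SL_q(n)$ is a Hopf algebra.

Let $N=2$ and $\lambda=s_1\cdots s_r$. Let $C_\lambda$ be spanned by the forms $z_{K_1}^*\otimes\cdots\otimes z_{K_r}^*$ with $|K_t|=s_t$ and $\min K_t\leq\max K_{t+1}$ for $t<r$. By Propositions \ref{prop:basis} and \ref{prop:antipode}, it is enough to show that $C_\lambda$ is a complement of $L_\lambda^\perp$. The forms $\eta f_\alpha$ on the left of \eqref{eq:Laplace} give $C_\lambda+L_\lambda^\perp=V_\lambda^*$, by induction in lexicographic order. We compare dimensions.

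Put $m=\sum s_t$ and take an adapted basis of $V^{\otimes m}$. For $P\subseteq[m-1]$, let $b(P)$ count the basis vectors which lie outside $R_{\{i,i+1\}}$ exactly for $i\in P$. For any composition $\nu$ of $m$, let $P(\nu)$ be the set of $i$ such that $i$ and $i+1$ lie in one block. Then
\[
\sum_{P\supseteq P(\nu)}b(P)=\dim V^{\otimes m}/R_\nu=\prod_t\binom{n}{\nu_t}.
\]
The right side counts the tuples in $[n]^m$ with a strict descent at each $i\in P(\nu)$. By inclusion and exclusion, $b(P)$ counts the tuples whose set of strict descents is $P$. Listing each $K_t$ in decreasing order now shows that $\dim C_\lambda=b(P(\lambda))$. On the other hand,
\[
L_\lambda=\bigcap_{i\notin P(\lambda)}\bigl(R_\lambda+R_{\{i,i+1\}}\bigr)/R_\lambda ,
\]
where adjacent blocks of total size greater than $n$ impose no condition. This space also has dimension $b(P(\lambda))$.
\end{proof}

\begin{mycoro}\label{cor:forms}
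Let $w$ be a nonzero $d$-linear form, $d\geq2$, which does not factor. Then $\mathcal B(w)$ is a left Hopf algebra if and only if $w$ is nondegenerate in its last argument. In that case it is not a right Hopf algebra.
\end{mycoro}

\begin{proof}
Apply Theorem \ref{thm:main} to Example (c), where $\Sigma=\{1\}$.
\end{proof}

This covers all preregular forms in the sense of \cite{BD} with $\dim V\geq2$. If such a form factored, twisted cyclicity would give a second factorization, shifted by one place. The two together would split off the last argument, contrary to nondegeneracy. We leave open the case of forms that factor.

We turn to the role of the Koszul property. Recall that $A$ is Koszul when $\Tor^A_{i,j}(\K,\K)=0$ for $i\neq j$. An algebra of top degree $d$ is Frobenius when all the pairings $A_{d-s}\otimes A_s\to A_d$ are perfect. The Koszul Frobenius algebras are the quadratic duals of the Koszul Artin--Schelter regular algebras, with no growth condition imposed \cite{Smi}.

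\begin{mytheo}\label{thm:Koszul}
Let $A$ have top degree $d$ and contain a graded Koszul subalgebra $A'$ with $A'_d=A_d$. This holds if $A$ is Koszul, or if $A$ is a graded quotient of $\Lambda_q(n)$. Then $\SL(A)$ is a left Hopf algebra if and only if $A$ is Koszul and Frobenius. In that case it is not a right Hopf algebra.
\end{mytheo}

\begin{proof}
If $A$ is a quotient of $\Lambda_q(n)$, choose $K$ with $|K|=d$ and $z_K\neq0$ in $A$. The $z_k$ with $k\in K$ generate a copy of $\Lambda_q(d)$, because every nonzero ideal of $\Lambda_q(d)$ contains its top component. This copy serves as $A'$.

If $A$ is Koszul, Theorem \ref{thm:main} applies with $N=2$. Its condition for $s$ and for $d-s$ forces $\dim A_s=\dim A_{d-s}$, so it is the Frobenius condition. It remains to show that the existence of a left antipode forces $A$ to be Koszul.

Take the systems of $A$ and $A'$ with $N=2$, with spaces $V'_\lambda\subseteq V_\lambda$. Let $\mathcal Z\subseteq\SL(A)$ be spanned by the coefficients $\co{\xi}{v}$ of the $V_\lambda$ for which $\xi(V'_\lambda)=0$. This is an ideal.

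\smallskip
\noindent\emph{Claim:} $1\notin\mathcal Z$.

\noindent We construct maps $\phi_\lambda:V_\lambda\to V'_\lambda$ commuting with the moves, starting from $\phi_\emptyset=\II$. Suppose they are given for shorter words, and let $v$ be a basis vector of $V_\lambda$. The vectors $y_\alpha=\phi_{\lambda_\alpha}f_\alpha(v)$ lie in the spaces $V'_{\lambda_\alpha}$. As in Proposition \ref{prop:basis}, they satisfy every compatibility equation that comes from the associative law of $A$. These are the only equations used in the proof of Proposition \ref{prop:exact}(2). That proof, applied to $A'$, gives $x\in V'_\lambda$ with $f_\alpha(x)=y_\alpha$ for all $\alpha$. Put $\phi_\lambda(v)=x$. The resulting functional on $\SL(A)$ vanishes on $\mathcal Z$ and sends $1$ to $1$.

\smallskip
\noindent\emph{Claim:} For $i\neq j$, the space $T=\Tor^A_{i,j}(\K,\K)$ is a comodule whose coefficients lie in $\mathcal Z$.

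\noindent The space $T$ is a homology group of the reduced bar complex of $A$. After factors $A_d=\K$ are dropped, its terms are finite sums of spaces $V_\lambda$, and its differential $\partial$ is a comodule map. A coefficient of $T$ has the form $\co{\xi}{v}$, with $v$ a cycle and $\xi$ a cocycle. Since $A'$ is Koszul, the restriction of $\xi$ to the bar complex of $A'$ is a coboundary $\eta\partial$. Extend $\eta$ linearly to the corresponding term for $A$. Then $\co{\eta\partial}{v}=\co{\eta}{\partial v}=0$, and so $\co{\xi}{v}=\co{\xi-\eta\partial}{v}\in\mathcal Z$.

\smallskip
If there is a left antipode, then $X^T$ has a left inverse. The two claims force $T=0$.
\end{proof}

\begin{myexam}
Let $A$ be the quotient of $\Lambda_q(6)$ by the relations $z_iz_j=0$ for $i\leq3<j$ and $z_1z_2z_3=z_4z_5z_6$. It is Frobenius, with Hilbert series $1+6t+6t^2+t^3$, so the matrix of every $A_s$ has a left inverse over $\SL(A)$. But $A$ is not quadratic, and therefore $\SL(A)$ has no left antipode. In the other direction, $\Lambda_q(n)^{(N)}$ for $N>2$ shows that the hypothesis on $A'$ cannot be omitted from Theorem \ref{thm:Koszul}.
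\end{myexam}

\section{Recovering the Two-Sided Quantum Groups}\label{sec:envelopes}

Let $B$ be a left Hopf algebra generated by the entries of a comodule matrix $X$. Write $\overline B$ for its quotient by the entries of $XS(X)-\II$. This is the largest quotient algebra over which $X$ is invertible, so every finite-dimensional $B$-module is a $\overline B$-module. If $\overline B$ inherits a bialgebra structure and has an antipode, it is the Hopf envelope of $B$.

\begin{mylemm}\label{lem:cancel}
Let $e:P\otimes M\to\K$ be an invariant pairing which separates $M$. Let $f:M'\to M$ be a linear map between comodules such that $e(\II\otimes f)$ is invariant. Then $fX^{M'}=X^Mf$ in every quotient algebra over which $X^M$ is invertible.
\end{mylemm}

\begin{proof}
In such a quotient, \eqref{eq:pairing} gives $(X^P)^tE=E(X^M)^{-1}$. Substituting in $(X^P)^tEfX^{M'}=Ef$ and cancelling $E$, we get $(X^M)^{-1}fX^{M'}=f$.
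\end{proof}

Return to $\Lambda=\Lambda_q(n)$ and $V=\Lambda^1$. Define $\delta:\Lambda^2\to V\otimes V$ by
\[
\delta(z_kz_l)=z_k\otimes z_l-q^{-1}z_l\otimes z_k\qquad(k<l).
\]
Comparing coefficients shows that, in the presence of ($\dagger$), the equation $\delta X^{\Lambda^2}=X^{V\otimes V}\delta$ is equivalent to ($\ddagger$). Using $\Lambda^n=\K$, define a pairing of $\Lambda^{n-1}\otimes\Lambda^{n-1}$ with $V\otimes V$ by $e(a\otimes b\otimes x\otimes y)=(bx)(ay)$. It is invariant over $\SL^{(2)}_q(n)$ and separates $V\otimes V$.

\begin{mydefi}
The bialgebra $\widehat{\SL}_q(n)$ is the quotient of $\SL^{(2)}_q(n)$ by the finitely many relations saying that the form $\omega=e(\II\otimes\delta)$ on $\Lambda^{n-1}\otimes\Lambda^{n-1}\otimes\Lambda^2$ is invariant.
\end{mydefi}

\begin{mytheo}\label{thm:hat}
For all $n\geq2$, the bialgebra $B=\widehat{\SL}_q(n)$ is a left and not a right Hopf algebra, and $\overline B=\SL_q(n)$.
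\end{mytheo}

\begin{proof}
For $n=2$, the form $\omega$ is $-q^{-1}$ times the multiplication $V\otimes V\to\Lambda^2$, so $B=\SL_q^{(2)}(2)$ and Corollary \ref{cor:SL} applies. Let $n\geq3$. The form $\omega$ is nonzero exactly on the basis vectors indexed by $([n]\setminus\{i\},[n]\setminus\{j\},\{i,j\})$ with $i\neq j$. So the new relations are reduction formulas for the words
\[
D^{[n]\setminus\{1\}}_{I_1}\,D^{[n]\setminus\{2\}}_{I_2}\,D^{\{1,2\}}_{I_3},
\]
one for each choice of the column sets. These words contain no word \eqref{eq:bad}. They overlap no word \eqref{eq:bad}, because the first row set contains $n$ and the last contains $1$. They do not overlap one another, because only the first row set omits $1$.

Thus every ambiguity is one among the formulas \eqref{eq:Laplace}. By Corollary \ref{cor:SL} and the converse implication in the Diamond Lemma \cite[Theorem 1.2]{Ber}, those ambiguities are resolvable. So the words irreducible for all the formulas form a basis of $B$. Irreducibility still depends only on the row sets. Hence ($\star$) holds, with $C_\lambda$ unchanged for words of at most two letters, and Proposition \ref{prop:antipode} applies as in Theorem \ref{thm:main}.

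For every $n\geq2$, the form $\omega$ is invariant over $\SL_q(n)$, so $\overline B$ maps onto $\SL_q(n)$. Over $\overline B$ the matrix $X^{V\otimes V}$ is invertible. Lemma \ref{lem:cancel}, with $f=\delta$, shows that ($\ddagger$) holds there. Hence $\overline B=\SL_q(n)$.
\end{proof}

\begin{myrema}
When $q^2\neq-1$, no further quadratic relation of $\SL_q(n)$ can be imposed. Let $\SL_q^{(2)}(n)\to B'\to\SL_q(n)$ be bialgebra surjections factoring the canonical one. The homogeneous quadratic relations of $B'$ form the annihilator of the image of $(B')^*$ in $\End(V\otimes V)$. For the decomposition $V\otimes V=R_2\oplus\delta(\Lambda^2)$, this image lies between the block diagonal algebra, which corresponds to ($\dagger$) and ($\ddagger$), and the block triangular algebra, which corresponds to ($\dagger$). No algebra lies strictly between them. So either $B'=\SL_q(n)$, or the homogeneous quadratic relations of $B'$ are spanned by ($\dagger$).
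\end{myrema}

We finish with the other Lie types. Let $\K=\mathbb C$ and let $\mathfrak g$ be a semisimple Lie algebra. Let $U$ be $U_q(\mathfrak g)$ with $q$ not a root of unity, or $U(\mathfrak g)$ with $q=1$. The raising generators satisfy $\Delta e_i=e_i\otimes1+k_i\otimes e_i$, where $k_i=1$ if $q=1$. Modules are finite-dimensional and of type $1$. We use the standard facts that they are semisimple, and that the simple ones are classified by their antidominant lowest weights and have the classical characters \cite[\S10.1]{CP}.

Let $V\neq0$ be a module with no trivial summand, and put $n=\dim V$. The dual $V^*$ is a summand of $V^{\otimes(n-1)}$, since classically it is an exterior power of $V$. So the matrix coefficients of $V$ generate a Hopf algebra $\OO_q(G)\subseteq U^*$. This is the quantized coordinate algebra of the connected group $G\subseteq\SL(n)$ determined by the classical module. Every nontrivial connected semisimple group occurs in this way.

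\begin{mydefi}
The bialgebra $\tilde{\OO}_q(G)$, which depends on $V$, is the quotient of $\K\langle X\rangle$ by the relations $\co{w}{v}=w(v)1$, for all $m$, all $U$-linear forms $w:V^{\otimes m}\to\K$ and all $v\in V^{\otimes m}$.
\end{mydefi}

\begin{mytheo}\label{thm:G}
The bialgebra $B=\tilde{\OO}_q(G)$ is a left and not a right Hopf algebra, and $\overline B=\OO_q(G)$.
\end{mytheo}

\begin{proof}
Number a weight basis $v_1,\ldots,v_n$ of $V$ so that each $e_iv_j$ is a combination of $v_k$ with $k>j$. For a word $I$ in the letters $1,\ldots,n$, let $v_I$ be the corresponding tensor, and call its weight the weight of $I$. The \emph{leading word} of a nonzero form $w$ on $V^{\otimes m}$ is the lexicographically greatest $I$ with $w(v_I)\neq0$. Call a word \emph{null} if it is the leading word of a $U$-linear form. Null words have weight zero. The two claims below imitate familiar properties of trivial components in tensor products of crystals.

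\smallskip
\noindent\emph{Claim:} A word which is both a suffix of a null word and a prefix of a null word is null.

\noindent Let $w$ be $U$-linear with leading word $IJ$, and put $w_I=w(v_I\otimes-)$. This form has leading word $J$ and is supported on the weight $\nu$ of $J$. The vector $e_iv_I$ is a combination of tensors $v_{I'}$ with $I'>I$, and $w_{I'}=0$ for these. So $we_i=0$ gives $w_Ie_i=0$. The quotient of a simple module by the images of the $e_i$ is its lowest weight line. By semisimplicity,
\begin{equation}\label{eq:lowest}
w_I=\tau_\nu\,\theta,\qquad\theta:V^{\otimes|J|}\to V(\nu).
\end{equation}
Here $V(\nu)$ is the simple module of lowest weight $\nu$, the form $\tau_\nu$ is a fixed lowest weight coordinate on it, and $\theta$ is a $U$-linear surjection. Thus suffixes of null words have antidominant weight, and so prefixes have dominant weight. If $J$ is both a suffix and a prefix, then $\nu=0$, and $w_I$ is $U$-linear by \eqref{eq:lowest}.

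\smallskip
\noindent\emph{Claim:} If $IPJ$ and $P$ are null, then $IJ$ is null.

\noindent Let $w$ be $U$-linear with leading word $IPJ$. The words $PJ$ and $J$ have the same weight $\nu$. By \eqref{eq:lowest} we may write $w_I=\tau_\nu\theta$ and $w_{IP}=\tau_\nu\theta'$. Choose a $U$-linear section $\iota$ of $\theta$, and put $w'=w(\II\otimes\iota\theta')$. This form is $U$-linear, $w'_{I'}=0$ for $I'>I$, and $w'_I=w_{IP}$. So its leading word is $IJ$.

\smallskip
Call a nonempty null word \emph{prime} if it contains no shorter nonempty null word as consecutive letters. For each prime $P$, choose a $U$-linear form $w_P$ with leading word $P$. If $w$ has leading word $IJ$, then the \emph{insertion} $x\otimes y\otimes z\mapsto w(x\otimes z)\,w_P(y)$, where $x\in V^{\otimes|I|}$, has leading word $IPJ$. By the second claim and induction, every null word is the leading word of an iterated insertion of forms $w_P$. So these insertions span the $U$-linear forms. An insertion of one invariant form into another is invariant. Hence $B$ is the bialgebra of the system with one letter and the rules $w_P$.

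Order the $X_{ij}$ lexicographically, and order monomials by length and then lexicographically. The relations for $w_P$ are reduction formulas for the monomials with row word $P$, one for each column word. There are no inclusion ambiguities, by the definition of a prime, and no overlaps, by the first claim. The Diamond Lemma gives ($\star$), with $C_{1^m}$ spanned by the $v_I^*$ such that $I$ contains no prime.

A surjection $V^{\otimes(n-1)}\to V^*$ of modules gives a $U$-linear pairing $e$ which separates $V$. So $X$ has a left inverse, and $B$ has a left antipode by Proposition \ref{prop:antipode}(1). Let $d$ be the least length of a prime. Then $d\geq2$, because $V$ has no trivial summand. We have $C_{1^m}=V^{*\otimes m}$ for $m<d$. Also $C_{1^d}\neq0$, because some word of length $d$ has nonzero weight. So Proposition \ref{prop:antipode}(2) applies with $\mu=1^{d-1}$, both pairings being given by a form $w_P$ of degree $d$.

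Finally, let $f:V^{\otimes a}\to V^{\otimes b}$ be $U$-linear. Nesting $b$ copies of $e$ gives a $U$-linear pairing which separates $V^{\otimes b}$. By Lemma \ref{lem:cancel}, the relation $fX^{1^a}=X^{1^b}f$ holds in $\overline B$. These relations define $\OO_q(G)$. Indeed, a functional on $\K\langle X\rangle$ which kills them is a family $\phi_m\in\End(V^{\otimes m})$ commuting with all $U$-linear maps. By the density theorem, any finitely many of the $\phi_m$ come from a single element of $U$. So the functional kills the kernel of $\K\langle X\rangle\to\OO_q(G)$. The natural surjection $\overline B\to\OO_q(G)$ is therefore an isomorphism.
\end{proof}

\end{document}
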